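# Tangent cones of the adapted Wasserstein space and the smoothness threshold for Brenier's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tangent cone of the adapted Wasserstein space at every stochastic process. It is the product of a Hilbert space of gradients and a cone of randomising directions. It is a Hilbert space exactly when all optimal couplings from the process are unique and of Monge type. For laws with densities and at least two time steps, this Brenier property has a sharp smoothness threshold. It holds for a generic positive density on the cube of class $C^{1,\alpha}$, for every $\alpha\in(0,1)$, by an explicit criterion. It fails for every positive density of class $C^{1,1}$. We also compute the tangent cones at all Gaussian processes and at all positive $C^{1,1}$ densities on the cube.

## 1. Introduction

### 1.1 Setting

Let $\Omega=\prod_{t=1}^T\Omega_t$, where $\Omega_t=[0,1]^d\times\mathbb T$ and $\mathbb T=\mathbb R/\mathbb Z$. Equip $\Omega$ with Lebesgue measure, coordinates $(U_t,\xi_t)$ and the coordinate filtration $(\mathcal F_t)$. Write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. Let $\mathcal H$ be the Hilbert space of square-integrable adapted $\mathbb R^d$-valued processes. The orthogonal projection onto $\mathcal H$ is ${}^oW=(\mathbb E_tW_t)_t$.

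Put $I_T(X)=X$ and $I_t(X)=\operatorname{Law}(I_{t+1}(X)\mid\mathcal F_t)$ for $0\le t<T$. Write $X\sim X'$ if $I_0(X)=I_0(X')$, and likewise for tuples of processes. The *adapted Wasserstein space* $\mathrm{FP}_2$ is the set of classes $[X]$ with the metric
$$\mathcal{AW}(X,Y)=\inf\{\|X'-Y'\|:X'\sim X,\ Y'\sim Y\}.$$
Let $\mathcal H_X\subset\mathcal H$ consist of the processes adapted to $\sigma(I_1(X),\dots,I_t(X))$, the information intrinsic to $X$.

A process is *natural* if $\operatorname{Law}(X\mid\mathcal F_t)=\operatorname{Law}(X\mid X_{\le t})$ for all $t$. In that case $\mathcal H_X$ consists of the adapted functions of $X$. A law on $\mathbb R^{dT}$ is identified with the class of natural processes having that law. On laws, $\mathcal{AW}$ is the usual bicausal transport distance [4, 5].

A process is *$\xi$-free* if it depends on $U$ only. Every class has such a representative. The variables $\xi_t$ are then spare randomness, enough to realise any coupling (Lemma 6).

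**Definition.** A $\xi$-free process $X$ has the **Brenier property** if every class contains exactly one $Y$ with $\|X-Y\|=\mathcal{AW}(X,Y)$, and this $Y$ lies in $\mathcal H_X$.

If a law $\mu$ has this property, then its optimal bicausal coupling with any $\nu\in\mathcal P_2(\mathbb R^{dT})$ is unique and is induced by an adapted map.

### 1.2 Previous results

For $T=1$, every absolutely continuous law has the Brenier property [7]. The tangent cones are described in [2, §12.4] and [3, 9]. Gigli [9] proved that they are Hilbert spaces exactly at the laws with the Brenier property.

For $T\ge2$, the best previous results are the following.

* Acciaio, Bartl, Grass, Hou and Pammer [1] proved that $\mathrm{FP}_2$ is non-negatively curved. They computed the tangent cones of its finite-dimensional subspace of Gaussian processes, and describe the geometry of adapted transport as largely open.
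* Beiglböck, Pammer and Schrott [6] characterised optimal couplings by convex potentials. They built transport-regular measures on iterated Wasserstein spaces from Wiener sheets, and proved that a comeagre set of *pairs* of laws has a unique Monge optimiser. They also showed by example that absolute continuity does not imply the Brenier property. For sufficient conditions for laws of random measures, see [8, 11].
* A calculus on iterated Wasserstein spaces was developed by Pinzi and Savaré [12] for two levels, and by Vauthier [14] in terms of velocity plans. Sauldubois and Zhang [13] derived a tangent space for $T=2$ heuristically.

To my knowledge, the tangent cones of $\mathrm{FP}_2$ had not been determined, and no law with a continuous density was known to have the Brenier property for $T\ge2$.

### 1.3 The geometry at an arbitrary process

Let $C_X$ be the convex cone of all $V\in\mathcal H$ such that, for some $c\ge0$,
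$$\langle V,X'-X\rangle\le c\,\|X'-X\|^2\qquad\text{for all }X'\sim X.\tag{1}$$
Let $N_X$ be its closure, and put
$$d_X(V,W)=\inf\{\|V'-W'\|:(X,V')\sim(X,V),\ (X,W')\sim(X,W)\}.$$
Let $\mathcal C$ be the space of functions $F:\mathcal H\to\mathbb R$ that are constant on classes and have Lipschitz gradient. Let $S_X$ be the closure of $\{\nabla F(X):F\in\mathcal C\}$.

**Theorem 1 (tangent cones).** *Let $X$ be $\xi$-free.*

(a) *$N_X$ is a linear subspace, and the tangent cone of $\mathrm{FP}_2$ at $[X]$ is the metric quotient of $(N_X,d_X)$.*

(b) *We have $S_X=N_X\cap\mathcal H_X$ and $N_X=S_X\oplus R_X$, where $R_X=N_X\cap\mathcal H_X^\perp$. The tangent cone is the $\ell^2$-product of the Hilbert space $S_X$ and the cone $(R_X,d_X)$. In the latter, all angles at the apex are at most $\pi/2$.*

(c) *For every absolutely continuous curve $(X^s)$ in $\mathcal H$ and almost every $s$, the metric speed of $[X^s]$ is the norm of the projection of $\dot X^s$ onto $S_{X^s}$.*

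Part (c) is the adapted form of Otto's Riemannian submersion.

**Theorem 2 (regular points).** *For $\xi$-free $X$, the following are equivalent.*

1. *$X$ has the Brenier property.*
2. *The tangent cone at $[X]$ is isometric to a Hilbert space.*
3. *$R_X=\{0\}$.*
4. *Every $W\in\mathcal H$ with $\mathbb E[W\mid U]=0$ lies in the closed convex cone generated by $[X]-X$.*

### 1.4 The threshold

Let $Q=[0,1]^{dT}$. Let $\omega$ be a concave modulus of continuity with $\omega(r)/r\to\infty$ as $r\downarrow0$, for example $\omega(r)=r^\alpha$ with $0<\alpha<1$. The space $C^{1,\omega}(Q)$ consists of the functions whose gradient has modulus of continuity $O(\omega)$.

For $h\in\mathbb R^d$ put $\epsilon_h=|h|\,\omega(|h|)$, so that $|h|^2=o(\epsilon_h)$. Define
$$\Delta^t_h\rho(x)=\rho(\dots,x_t+h,\dots)+\rho(\dots,x_t-h,\dots)-2\rho(x),$$
with the value $0$ if one of the points leaves $Q$. For $f\in L^2(Q)$ set
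$$p^t_h(\rho,f)=\frac1{\epsilon_h}\int\Big|\int f\,\Delta_h^t\rho\;dx_{>t}\Big|\,dx_{\le t},\qquad p^t(\rho,f)=\limsup_{h\to0}p^t_h(\rho,f).$$
Call a positive probability density $\rho\in C^{1,\omega}(Q)$ **rough** if $p^t(\rho,f)>0$ for every $t<T$ and every $f\ne0$ with $\int f\rho\,dx_{>t}=0$ almost everywhere. Informally, there is no direction in which the conditional law of the future depends on the present more smoothly than $C^{1,\omega}$.

**Theorem 3 (adapted Brenier theorem).** *Every rough density has the Brenier property. Rough densities are comeagre among the positive probability densities in $C^{1,\omega}(Q)$. Densities with the Brenier property are also comeagre among the positive probability densities in $C^0(Q)$, and among those in $C^1(Q)$.*

Explicit rough densities are given in (9). Roughness is not claimed to be necessary, but the smoothness range in Theorem 3 is optimal.

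**Theorem 4 (failure at $C^{1,1}$).** *Let $T\ge2$ and $\mu\in\mathcal P_2(\mathbb R^{dT})$.*

(a) *If $\mu$ has a density that is positive and $C^{1,1}$ on some nonempty open set, then $\mu$ does not have the Brenier property.*

(b) *Suppose that $\mu$ has a positive density in $C^{1,1}(Q)$, or is a nondegenerate Gaussian. If $X_1,\dots,X_T$ are independent under $\mu$, the optimal bicausal coupling to every law is unique and Monge. Otherwise there is an absolutely continuous law $\nu$ such that no optimal bicausal coupling from $\mu$ to $\nu$ is induced by a map.*

### 1.5 Explicit tangent cones

Consider processes $X=\Phi(B)$ of two kinds.

* For a positive continuous density $\rho$ on $Q$, let $\Psi:Q\to Q$ be the Knothe–Rosenblatt map, whose components are the successive conditional distribution functions. Take $\Phi=\Psi^{-1}$ and $B=U$. Then $X$ is natural with density $\rho$. If $\rho$ is $C^1$, $C^{1,\omega}$ or $C^{1,1}$, so are $\Psi$ and $\Phi$, because $D\Psi$ is triangular with diagonal bounded below.
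* For a Gaussian process as in [1], take $\Phi=L$, any block lower triangular matrix, and $B=G$, where $G_t$ is the coordinatewise standard normal quantile of $U_t$.

When $\Phi$ is $C^1$, define $A:\mathcal H\to\mathcal H$ by $A\eta=D\Phi(B)\eta$. Then $A^*V={}^o(D\Phi(B)^\top V)$, and $A$ is invertible in the first case.

Let $\mathcal G\subset\mathcal H$ be the closed span of the processes whose only nonzero component, at some time $t$, is $a\nabla\varphi(B_t)$ with $a\in L^\infty(\mathcal F_{t-1})$ and $\varphi\in C_c^\infty(\mathbb R^d)$. Thus $\zeta\in\mathcal G$ means that, given the past, each $\zeta_t$ is a square-integrable gradient field evaluated at $B_t$.

**Theorem 5.**

(a) *For positive $\rho\in C^1(Q)$, the space $S_X$ is the closure of $\{{}^o\nabla f(X):f\in C_c^\infty(\mathbb R^{dT})\}$.*

(b) *For positive $\rho\in C^{1,1}(Q)$, and for every Gaussian process $X=LG$,*
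$$N_X=\{V\in\mathcal H:A^*V\in\mathcal G\}.$$
*In both cases $R_X\neq\{0\}$ if $T\ge2$.*

Part (a) makes the adapted gradients of [13] rigorous. They fill the tangent cone at rough densities, but only its Hilbert factor at smooth ones.

By (b), a linear perturbation $V=L'G$ is tangent at $LG$ exactly when every block $(L^\top L')_{t,t}$ is symmetric. This recovers the space $\mathcal V(L)$ of [1]. For $T\geq 2$, however, even the regular Gaussians of [1] are singular points of $\mathrm{FP}_2$.

## 2. Preliminaries

We use two known facts. They hold in every dimension, and hence for tuples.

**(F1)** The space $\mathrm{FP}_2$ is complete and separable, and the infimum defining $\mathcal{AW}$ is attained. A family of classes is relatively compact if the corresponding laws are relatively compact for $\mathcal W_2$. See [4], and [5, 6] for the representation on a fixed basis.

**(F2)** The space $\mathrm{FP}_2$ is non-negatively curved. Its geodesics are the curves $[(1-s)X'+sY']$ with $\|X'-Y'\|=\mathcal{AW}(X',Y')$ [1, §2.1].

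Consider the measurable maps of $\Omega$ that act on each $\Omega_t$ by a measure-preserving automorphism depending on the earlier coordinates. By composition they form a group $\Gamma$ of unitary operators on $\mathcal H$. It contains the translations $\tau_\theta$, $\theta\in\mathbb T^T$, of the variables $\xi$.

The next lemma is a form of the adapted transfer principle of [5, 6].

**Lemma 6.**

(a) *$[X]$ is the norm closure of $\Gamma X$, also for tuples. Hence $\mathcal{AW}(X,Y)=\inf_{g\in\Gamma}\|X-gY\|$.*

(b) *Let $X$ be $\xi$-free, let $X'\sim X$, and let $V'$ be adapted. There is $V$ with $(X,V)\sim(X',V')$ such that each $V_t$ is a function of $(I_{\le t}(X),\xi_{\le t})$. We say that such a $V$ is in* standard form.

(c) *Let $\Pi$ be the projection onto $\mathcal H_X$. If $(X,V')\sim(X,V)$, then $\Pi V'=\Pi V$. If moreover $V\in\mathcal H_X$, then $V'=V$. For $V$ in standard form, $\Pi V=\int\tau_\theta V\,d\theta$.*

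*Proof.* (a) Let $R,R'$ be random variables on one factor $\Omega_t$, with values in a Polish space with bounded metric $\varrho$. Approximation by finitely valued variables gives the classical identity
$$\inf_\sigma\mathbb E\varrho(R\circ\sigma,R')=\mathcal W_1(\operatorname{Law}R,\operatorname{Law}R').$$
Here $\sigma$ may range over a fixed countable dense set of automorphisms, so near-minimisers can be chosen measurably in parameters.

Apply the identity in the last coordinate, then in the preceding one, and so on. This shows that $\inf_g\mathbb E(|gX-X'|\wedge1)$ is the iterated $\mathcal W_1$-distance between $I_0(X)$ and $I_0(X')$. Finally, for variables with a fixed square-integrable law, convergence in probability implies convergence in $L^2$.

(b) Let $\pi_T(x,v)=x$ and $\pi_{t-1}=(\pi_t)_\#$. Start with $J_0=I_0(X',V')$. Suppose that $\pi_{t-1}J_{t-1}=I_{t-1}(X)$. Disintegrate the measure $J_{t-1}$ along $\pi_t$, and use $\xi_t$ to sample $J_t$ from the fibre over $I_t(X)$.

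Given $\mathcal F_{t-1}$, the variable $I_t(X)$ has law $(\pi_t)_\#J_{t-1}$ and is independent of $\xi_t$. Hence $\operatorname{Law}(J_t\mid\mathcal F_{t-1})=J_{t-1}$ and $\pi_tJ_t=I_t(X)$. So $J_T=(X,V)$ has the required adapted law. The sequences $(J_t)$ and $(I_t(X',V'))$ have the same law, so $V_t$ is a function of $J_t$.

(c) We have $(\Pi V)_t=\mathbb E[V_t\mid I_{\le t}(X)]$, and the class of $(X,V)$ determines the joint law of $(I(X),V)$. This gives the first claim. The second follows because $\|V'\|=\|V\|$. The third follows because $\xi$ is independent of $I(X)$. ∎

From now on the base point $X$ is $\xi$-free. The processes optimally coupled with $X$ form the closed convex cone
$$K_X=\{Y:\langle Y,X'-X\rangle\le0\text{ for all }X'\sim X\}.$$
Since $\|X'-X\|^2=-2\langle X,X'-X\rangle$, we have $C_X=K_X-\mathbb R_+X$. If $V$ satisfies (1), then for $s\geq0$ and $X'\sim X$,
$$\|X+sV-X'\|^2\ge s^2\|V\|^2+(1-2sc)\|X-X'\|^2.\tag{2}$$
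Thus $[X+sV]$ is initially a geodesic of speed $\|V\|$. By (F2) and Lemma 6(b), every geodesic from $[X]$ arises in this way. The tangent cone is therefore the completion of $C_X$ for the pseudometric $\lim_{s\downarrow0}\mathcal{AW}(X+sV,X+sW)/s$.

## 3. Proofs of Theorems 1 and 2

Write $d_X(V,W)^2=\|V\|^2+\|W\|^2-2b(V,W)$. So $b(V,W)$ is the supremum of $\langle V',W'\rangle$ over the pairs in the definition of $d_X$.

**Step 1: $d_X$ is a complete pseudometric on $\mathcal H$.** We first show that
$$g_nX\to X\quad\Longrightarrow\quad\liminf_n\|V-g_nW\|\ge d_X(V,W).\tag{3}$$
Pass to a subsequence realising the lower limit. The tuples $(X,V,g_nX,g_nW)$ have fixed marginal laws. By (F1) and Lemma 6(a), suitable $\Gamma$-translates of a further subsequence converge in norm to a tuple $(X',V',X',W')$. Here $(X',V')\sim(X,V)$ and $(X',W')\sim(X,W)$. Transferring $(V',W')$ to $X$ by Lemma 6(b) proves (3).

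It follows that
$$d_X(V,W)=\sup_{\lambda>0}\mathcal{AW}\big((\lambda X,V),(\lambda X,W)\big).\tag{4}$$
Indeed, "$\ge$" is immediate. For "$\le$", near-optimal $g_n$ for $\lambda=n$ satisfy $g_nX\to X$, and (3) applies. Thus $d_X$ is a pseudometric.

If $(V^n)$ is $d_X$-Cauchy, then the classes of $(X,V^n)$ converge. By Lemma 6(b), the limit has a representative $(X,V)$. Now (4) gives $d_X(V^n,V)\le\liminf_md_X(V^n,V^m)$, which tends to $0$.

**Step 2: first variation.** We follow the scheme of [2, §12.4] and [1]. Let $W$ satisfy (1), and let $Y=X+rW$ with $r>0$ and $2rc<1$. The function
$$f_Y(Z)=\sup_g\langle Z,gY\rangle=\tfrac12\big(\|Z\|^2+\|Y\|^2-\mathcal{AW}(Z,Y)^2\big)$$
is convex, Lipschitz and constant on classes. Also $f_Y(X)=\langle X,Y\rangle$. We claim that, for every $V\in\mathcal H$,
$$\lim_{s\downarrow0}\frac{f_Y(X+sV)-f_Y(X)}s=\langle V,X\rangle+r\,b(V,W).\tag{5}$$

For "$\ge$", use $f_Y(X+sV)\ge\langle X+sV',X+rW'\rangle$ for all admissible $V',W'$. For "$\le$", choose $g_s$ with
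$$f_Y(X+sV)\le\langle X+sV,g_sY\rangle+s^2\le f_Y(X)+s\langle V,g_sY\rangle+s^2.$$
Then $\langle X,g_sY\rangle\to f_Y(X)$, that is, $\|Y-g_s^{-1}X\|\to r\|W\|$. By (2), $g_sX\to X$. By (3), $\limsup\langle V,g_sW\rangle\le b(V,W)$. This proves (5).

For $V,W\in C_X$ and small fixed $r$, equation (5) reads
$$\mathcal{AW}(X+sV,X+rW)^2=r^2\|W\|^2-2sr\,b(V,W)+o(s).$$
In non-negative curvature, comparison angles are monotone in $s$ and $r$ [2, Lemma 12.3.4]. So the angle between two geodesics can be computed as an iterated limit. For nonzero $V,W$ its cosine is therefore $b(V,W)/(\|V\|\|W\|)$. Hence the tangent pseudometric on $C_X$ is $d_X$.

**Step 3: $N_X$ is $d_X$-closed.** By the decomposition into a closed convex cone and its polar, for $X'\sim X$,
$$\operatorname{dist}(Y,K_{X'})=\sup_{Z\in\operatorname{conv}[X],\ Z\ne X'}\frac{\langle Y,Z-X'\rangle^+}{\|Z-X'\|},$$
with $\sup\emptyset=0$. This function of $(X',Y)$ is lower semicontinuous and $\Gamma$-invariant. Equivalent pairs lie in each other's orbit closures, so it is constant on classes.

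Therefore $\operatorname{dist}(V,N_X)=\inf_{a\ge0}\operatorname{dist}(V+aX,K_X)$ depends only on the class of $(X,V)$. It is consequently $1$-Lipschitz for $d_X$, and $N_X$ is $d_X$-closed. Since $d_X(V,W)\le\|V-W\|$, the cone $C_X$ is $d_X$-dense in $N_X$. With Steps 1 and 2, this identifies the tangent cone.

**Step 4: $C_X\cap\mathcal H_X\subset S_X\subset N_X\cap\mathcal H_X$.** Let $F\in\mathcal C$. Taylor's formula and $F(X')=F(X)$ give $\pm\nabla F(X)\in C_X$. Since $g\nabla F(X)=\nabla F(gX)$,
$$g_nX\to X\quad\Longrightarrow\quad g_nV\to V\quad\text{for all }V\in S_X.\tag{6}$$
By (6) and Lemma 6(a), each $V\in S_X$ equals its standard form and is fixed by every $\tau_\theta$. Thus $V=\Pi V$.

Conversely, let $W\in C_X\cap\mathcal H_X$. Lemma 6(c) gives $b(V,W)=\langle V,W\rangle$ for all $V$. By (5), $\partial f_Y(X)=\{Y\}$ for $Y=X+rW$. The Moreau envelopes of $f_Y$ belong to $\mathcal C$, and their gradients at $X$ converge to the subgradient of least norm. So $Y\in S_X$. Also $X\in S_X$, being the gradient of $\frac12\|\cdot\|^2$. Hence $W\in S_X$.

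**Step 5: linearity and splitting.** Let $V\in C_X$ be in standard form. All $\tau_\theta V$ satisfy (1) with the same constant. Hence
$$V^m:=\int m(\theta)\,\tau_\theta V\,d\theta\in C_X\qquad\text{for every bounded }m\ge0.$$
Taking $m=1$ and using Step 4 gives $\Pi V\in S_X$. With $M=\sup m$ we get
$$-V^m=V^{M-m}-M\,\Pi V\in C_X+S_X\subset N_X.$$
Letting $m$ run through an approximate identity yields $-V\in N_X$. By Step 3 and Lemma 6(c), both conclusions hold for every $V\in C_X$. Thus $N_X$ is linear, $\Pi N_X=S_X=N_X\cap\mathcal H_X$, and $N_X=S_X\oplus R_X$.

By (6), adding the same element of $S_X$ to $V$ and $V'$ preserves the relation $(X,V)\sim(X,V')$. By Lemma 6(c), this relation preserves $\ker\Pi$. Hence, for $V,W\in N_X$,
$$d_X(V,W)^2=\|\Pi V-\Pi W\|^2+d_X(V-\Pi V,W-\Pi W)^2.$$
If $V\in R_X$ is in standard form, then $\int\langle\tau_\theta V,W\rangle\,d\theta=0$. Therefore
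$$b(V,W)\ge0\qquad(V\in R_X,\ W\in\mathcal H).\tag{7}$$
This proves Theorem 1(a) and (b).

**Step 6: metric speed.** Let $v(s)$ be the metric speed and $w(s)$ the norm of the projection. For $F\in\mathcal C$,
$$|F(X^r)-F(X^s)|\le\|\nabla F(X^s)\|\,\mathcal{AW}(X^r,X^s)+C\,\mathcal{AW}(X^r,X^s)^2.$$
Differentiating gives $|\langle\nabla F(X^s),\dot X^s\rangle|\le\|\nabla F(X^s)\|\,v(s)$ whenever $\dot X^s$ and $v(s)$ exist. Hence $w\le v$ almost everywhere.

A bounded $1$-Lipschitz function on a Hilbert space is the uniform limit of its Lasry–Lions regularisations [10]. These are $1$-Lipschitz, have Lipschitz gradient, and inherit invariance under $\Gamma$. Apply this to truncated distances from a countable dense set of classes. We obtain $1$-Lipschitz functions $F_n\in\mathcal C$ with $\mathcal{AW}(Y,Z)=\sup_n|F_n(Y)-F_n(Z)|$. Then
$$\mathcal{AW}(X^r,X^{r'})\le\int_r^{r'}\sup_n|\langle\nabla F_n(X^s),\dot X^s\rangle|\,ds.$$
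The integrand is at most $w(s)$, so $v\le w$ almost everywhere. Theorem 1 is proved. ∎

**Proof of Theorem 2.**

*2 ⇔ 3.* Condition 3 implies 2 by Theorem 1. Conversely, assume 2 and let $V\in R_X$. Reflecting $V$ through the apex gives $W$ with $\|W\|=\|V\|$ and $d_X(V,W)=2\|V\|$. By (7), $4\|V\|^2\le2\|V\|^2$, so $V=0$.

*1 ⇔ 3.* Condition 3 is equivalent to $K_X\subset\mathcal H_X$, so it follows from 1. Now assume 3. By (F1) and Lemma 6(b), each class meets $K_X$, so only uniqueness remains.

Let $Y\sim Y'$ both lie in $K_X$. They are $\xi$-free. Define $Y''$ to be $Y$ or $Y'$ according to a fair coin determined by $\xi_1$. Then $Y''\sim Y$ and $\|X-Y''\|=\|X-Y\|$. So $Y''$ lies in $K_X$ and is $\xi$-free. This forces $Y=Y'$.

*3 ⇔ 4.* By the bipolar theorem, 4 says that every $Y\in K_X$ is $\xi$-free. This follows from 3. Conversely, under 4 the standard form of any $Y\in K_X$ is $\xi$-free, and hence lies in $\mathcal H_X$. By Lemma 6(c) it equals $Y$. ∎

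## 4. Optimality conditions and proof of Theorem 5

Let $X=\Phi(B)$ be as in §1.5, with $\Phi$ of class $C^1$, and let $Y\in K_X$. Fix $t$ and the coordinates before time $t$. Denote by $z(u)$ and $y(u,\xi)$ the sections of $X$ and $Y$ at $(B_t,\xi_t)=(u,\xi)$. They are elements of $\mathcal K=L^2(\Omega_{>t};\mathbb R^{dT})$.

**Lemma 7.** *For almost every past, $\int\langle y,z\circ\sigma-z\rangle_{\mathcal K}\le0$ for all automorphisms $\sigma$ of $\Omega_t$, and*
$$\langle y(u,\xi)-y(u',\xi'),\,z(u)-z(u')\rangle_{\mathcal K}\ge0\tag{8}$$
*for all $(u,\xi)$ and $(u',\xi')$ in a set of full measure. Moreover, $A^*N_X\subset\mathcal G$.*

*Proof.* Let $g\in\Gamma$ apply $\sigma$ on an arbitrary event in $\mathcal F_{t-1}$ and do nothing elsewhere. The inequality $\langle Y,gX-X\rangle\le0$ gives the first claim for a countable dense set of $\sigma$, and hence for all $\sigma$.

Suppose that (8) failed for two points in the support of the law of $(y,z)$. Exchanging two small sets of equal measure, on which $(y,z)$ is near these points, would contradict the first claim.

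Let $m$ be the density of $B_t$. Let $\eta$ be a smooth, compactly supported, divergence-free field in the $d+1$ variables $(u,\xi)$. The flow of $\eta/m$ preserves measure. Differentiating the first claim along this flow, in both time directions, gives
$$\int(\zeta,0)\cdot\eta\;du\,d\xi=0,\qquad\zeta=Dz(u)^*y(u,\xi)=(A^*Y)_t.$$
By de Rham's theorem, $(\zeta,0)$ is a gradient in $(u,\xi)$. Its potential does not depend on $\xi$. Hence $A^*Y\in\mathcal G$. Since $X\in K_X$, the cone $K_X$ spans a dense subspace of $N_X$, and the last claim follows. ∎

**Lemma 8.** *Let $X\in\mathcal H$, and let $H$ have $\ell$-Lipschitz gradient on a convex set containing the values of $X$. Suppose that $\mathbb E_{s-1}H(X)=0$ and $a\in L^\infty(\mathcal F_{s-1})$. Then ${}^o(a\nabla H(X))$ satisfies (1) with $c=\frac12\ell\|a\|_\infty$.*

*Proof.* For $X'\sim X$ we also have $\mathbb E_{s-1}H(X')=0$. Thus $\mathbb E[a(H(X')-H(X))]=0$. Apply Taylor's formula and use that $X'-X$ is adapted. ∎

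**Proof of Theorem 5.** (a) The process ${}^o\nabla f(X)$ is the gradient of the functional $\mathbb Ef(X)$, which lies in $\mathcal C$.

Conversely, if $V\in S_X$, then $A^*V\in\mathcal G$ is $\xi$-free. It is therefore a limit of processes $(\nabla_t\varphi_t(U_{\le t}))_t$ with $\varphi_t$ smooth and $\int\varphi_t\,du_t=0$. With $\varphi=\sum_t\varphi_t$ and $f=\varphi\circ\Psi$, such a process equals
$${}^o\nabla\varphi(U)=A^*\big({}^o\nabla f(X)\big).$$
Invert $A^*$ and approximate $f$ in $C^1(Q)$ by smooth functions.

(b) Lemma 7 gives one inclusion. For $\rho\in C^{1,1}$, apply Lemma 8 to $H=\varphi\circ\Psi_t-\mathbb E\varphi(U_t)$. Under $A^*$, the resulting vectors become the generators $a\nabla\varphi(U_t)$ of $\mathcal G$. This gives the other inclusion. That $R_X\ne\{0\}$ follows from Theorem 4(a), proved in §6.

Now let $X=LG$. Let $L_t$ be the $t$-th block column of $L$, and $L_t^+$ its pseudoinverse. The operators $M_t=\mathbb E_t-\mathbb E_{t-1}$, applied to whole paths, are orthogonal projections on $\mathcal H$ that commute with $\Gamma$. We have $M_tX=L_tG_t$ and $(A^*V)_t=L_t^\top\mathbb E_tV$.

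Suppose that $A^*V\in\mathcal G$, and put $\zeta_t=L_t^\top M_tV$. Then
$$V=\mathbb EV+\sum_t(\mathrm{Id}-L_tL_t^+)M_tV+\sum_t(L_t^+)^\top\zeta_t.$$
The first two terms are orthogonal to every $gX-X$, so they lie in $N_X$.

Given the past, $\zeta_t$ is a gradient in $G_t$ with values in $\operatorname{ran}L_t^\top$. Its potential therefore depends only on $L_t^+L_tG_t=L_t^+M_tX$. So $\zeta_t$ is a limit of sums of terms $a\nabla\psi(L_t^+M_tX)$, with $a\in L^\infty(\mathcal F_{t-1})$ and $\psi\in C_c^\infty(\operatorname{ran}L_t^\top)$.

The number $\mathbb E[a\,\psi(L_t^+M_tgX)]$ does not depend on $g$. By Taylor's formula,
$$M_t\big(a\,(L_t^+)^\top\nabla\psi(L_t^+M_tX)\big)\in C_X.$$
Taking sums and limits gives $(L_t^+)^\top\zeta_t\in N_X$. Hence $V\in N_X$.

If $T\ge2$, choose $0\ne e\in\ker L_1^\top$ and a fair sign $\varepsilon$ determined by $\xi_1$. Then $\varepsilon e$ is orthogonal to $\Gamma X$ and to $\mathcal H_X$. So it lies in $R_X$. ∎

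## 5. Proof of Theorem 3

### 5.1 Roughness implies the Brenier property

The idea is that monotonicity forces any randomising direction to be asymptotically orthogonal to the second differences of the conditional laws. Roughness leaves no such direction.

Let $\rho$ be rough, $X=\Phi(U)$ and $Y\in K_X$. By the proof of Theorem 2, it suffices to show that $Y$ is $\xi$-free. We argue by backward induction. Assume that $Y$ does not depend on $\xi_{t+1},\dots,\xi_T$, and put
$$W=Y-\int Y\,d\xi_t.$$
We must show that $W=0$.

Both terms lie in $K_X$, so $\zeta=A^*W\in\mathcal G$ by Lemma 7. Each $\zeta_s$ has mean zero in $\xi_t$. For $s\le t$ it does not depend on $\xi_t$, and hence vanishes. Since $A$ is invertible, this settles the case $t=T$.

Let $t<T$. For $s>t$ write
$$\zeta_s=\nabla_s\varphi_s(u_{\le s},\xi_{\le t}),\qquad\int\varphi_s\,du_s=0.$$
By Poincaré's inequality, $\varphi_s\in L^2$. Define
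$$f(x,\xi_{\le t})=\sum_{s>t}\varphi_s(\Psi(x),\xi_{\le t}).$$
Then $\int f\rho\,dx_{>t}=0$. The $\varphi_s$ are mutually orthogonal, so $f=0$ implies $\zeta=0$, and hence $W=0$.

Use the coordinates $(x_{\le t},u_{>t})$, and put
$$Z(x_{\le t},u_{>t})=\Phi\big(\Psi_{\le t}(x_{\le t}),u_{>t}\big).$$
This map is $C^{1,\omega}$, and its first $t$ blocks equal $x_{\le t}$. Let $\rho_t$ be the density of $X_{\le t}$, and let $\kappa=\rho/\rho_t$. The map $Z_{>t}(x_{\le t},\cdot)$ sends $du_{>t}$ to $\kappa\,dx_{>t}$. Write $\Delta_h=\Delta_h^t$. Both $\Delta_hZ$ and $\Delta_h\kappa$ are uniformly $O(\epsilon_h)$.

**Claim 1.** *As $h\to0$, $\epsilon_h^{-1}\langle W,\Delta_hZ\rangle_{\mathcal K}\to0$ in $L^1(dx_{\le t}\,d\xi_{\le t})$.*

Fix the past, and index the sections of §4 by $a=x_t$ instead of $u_t$. Put $q(a)=\int y(a,\xi)\,d\xi$ and $w=y-q$. Apply (8) at $(a,\xi)$ and $(a+h,\xi')$, and integrate in $\xi'$. For almost every $(a,\xi)$ with $a+h$ in the cube,
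$$\langle w(a,\xi),z(a+h)-z(a)\rangle\le e_h(a):=\langle q(a+h)-q(a),z(a+h)-z(a)\rangle.$$
Adding the same inequality for $-h$ gives $\langle w,\Delta_hz\rangle\le e_h+e_{-h}$. The left side has mean zero in $\xi$. Therefore
$$\int|\langle w,\Delta_hz\rangle|\,d\xi\le2(e_h+e_{-h}).$$

Let $0\le\chi\in C_c^\infty((0,1)^d)$. For small $h$, a change of variables gives
$$\int\chi e_h\,da=\int\Big\langle q(a),\ \big(\chi(a-h)-\chi(a)\big)\big(z(a)-z(a-h)\big)-\chi(a)\Delta_hz(a)\Big\rangle\,da.$$
Thus the linear functionals $q\mapsto\epsilon_h^{-1}\int\chi e_h\,da$ are uniformly bounded on $L^2([0,1]^d;\mathcal K)$. For Lipschitz $q$ they tend to zero, since then $e_h=O(|h|^2)=o(\epsilon_h)$. By density they tend to zero for every $q$.

Finally, $\epsilon_h^{-1}|\langle w,\Delta_hz\rangle|\le C\|w\|_{\mathcal K}$. This bound lets us remove $\chi$ and integrate over the past by dominated convergence. Claim 1 follows.

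**Claim 2.** *For almost every $(x_{\le t},\xi_{\le t})$,*
$$\langle W,\Delta_hZ\rangle_{\mathcal K}-\int f\,\Delta_h\kappa\;dx_{>t}=o(\epsilon_h).$$

Fix these variables, with $x_t$ in the open cube. The field $\eta^h=(D\Phi)^{-1}\Delta_hZ$ is adapted, is uniformly $O(\epsilon_h)$, and vanishes in the first $t$ blocks. So the expression in the claim equals
$$\Lambda_h=\sum_{s>t}\int\nabla_s\varphi_s\cdot\eta_s^h\,du_{>t}-\int f\,\Delta_h\kappa\;dx_{>t}.$$
Here $f$ is the function of $x_{>t}$ determined by $f\circ Z_{>t}=\sum_s\varphi_s$ at the fixed value of $x_{\le t}$.

Regard $\Lambda_h$ as a linear functional of the tuple $(\varphi_s)$. By Poincaré's inequality,
$$|\Lambda_h|\le C\epsilon_h\sum_s\|\nabla_s\varphi_s\|_{L^2(du_{>t})}.$$
So it suffices to treat smooth $\varphi_s$ with mean zero in $u_s$.

For these, $\int\nabla_r\varphi_s\cdot\eta_r^h\,du_{>t}=0$ whenever $r\ne s$. Indeed, for $r>s$ the derivative vanishes, and for $r<s$ one integrates in $u_s$ first. The chain rule now gives
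$$\Lambda_h=\int\nabla f(Z_{>t})\cdot\Delta_hZ_{>t}\,du_{>t}-\int f\,\Delta_h\kappa\;dx_{>t}.$$
This is bounded by $C\epsilon_h\|f\|_{C^1}$, so it suffices to treat $f\in C^2$. In that case Taylor's formula gives
$$\int f\,\Delta_h\kappa\;dx_{>t}=\int\Delta_h[f\circ Z_{>t}]\,du_{>t}=\int\nabla f(Z_{>t})\cdot\Delta_hZ_{>t}\,du_{>t}+O(|h|^2).$$
Claim 2 follows.

**Conclusion.** Both terms in Claim 2 are bounded by $C\epsilon_h\|W\|_{\mathcal K}$. The two claims and dominated convergence show that
$$\epsilon_h^{-1}\int f\,\Delta_h\kappa\;dx_{>t}\to0\quad\text{in }L^1(dx_{\le t}\,d\xi_{\le t}).$$
We have $\Delta_h\rho=\rho_t\Delta_h\kappa+\kappa\Delta_h\rho_t+O(|h|^2)$ and $\int f\kappa\,dx_{>t}=0$. So the same convergence holds with $\rho$ in place of $\kappa$.

For every bounded function $m(\xi_{\le t})$, the function $f_m=\int mf\,d\xi_{\le t}$ therefore satisfies $p^t(\rho,f_m)=0$ and $\int f_m\rho\,dx_{>t}=0$. Roughness gives $f_m=0$. Since $m$ was arbitrary, $f=0$. This completes the induction.

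### 5.2 Examples

Choose $r_k\downarrow0$ such that, for $k\ge1$,
$$\omega(r_{k+1})\le\frac{\omega(r_k)}{k+1},\qquad\frac{\omega(r_{k+1})}{r_{k+1}}\ge(k+1)\frac{\omega(r_k)}{r_k}.$$
For $E\subset\mathbb N$ put
$$\beta_E(v)=\sum_{k\in E}r_k\,\omega(r_k)\cos(\pi v/r_k).$$
Summing two geometric series and using concavity gives $\sum_k\omega(r_k)\min(1,r/r_k)\le4\omega(r)$. Hence $\beta_E\in C^{1,\omega}$. Moreover, uniformly in $v$,
$$\frac{\beta_E(v+r_k)+\beta_E(v-r_k)-2\beta_E(v)}{r_k\,\omega(r_k)}=-4\,\mathbf 1_E(k)\cos(\pi v/r_k)+O(1/k).$$
To see this, bound the terms with index below $k$ by their second derivatives, and those with index above $k$ by their suprema.

For each $t<T$, fix a countable family $\mathcal D_t$ of smooth mean-zero functions of $x_{>t}$. Choose them with $C^2$-norm at most $1$ and with dense span in the mean-zero subspace of $L^2$. For $\psi\in\mathcal D_t$ set
$$J_\psi(f)=\int\Big|\int f\psi\,dx_{>t}\Big|\,dx_{\le t}.$$
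If $J_\psi(f)=0$ for all $\psi\in\mathcal D_t$, then $f$ depends only on $x_{\le t}$. If also $\int f\rho\,dx_{>t}=0$, then $f=0$. So $\rho$ is rough provided that, for each $t<T$, $p^t(\rho,f)=0$ implies $J_\psi(f)=0$ for all $\psi\in\mathcal D_t$.

Let $(\psi_{t,k})_k$ list each member of $\mathcal D_t$ infinitely often. For a smooth positive density $\rho^0$ and small $\delta>0$, consider the density
$$\rho(x)=\rho^0(x)+\delta\sum_{t<T}\sum_kr_k\,\omega(r_k)\cos(\pi x_t^1/r_k)\,\psi_{t,k}(x_{>t}),\tag{9}$$
where $x_t^1$ is the first coordinate of $x_t$. Take $h=r_ke_1$ along the indices with $\psi_{t,k}=\psi$. The terms belonging to other times contribute $O(|h|^2)$ to $\Delta_h^t\rho$, and $|\cos|$ has mean $2/\pi$. The estimates above therefore give $p^t(\rho,f)\ge\frac8\pi\delta J_\psi(f)$. So (9) is rough.

### 5.3 Genericity

In each of the three spaces, the positive probability densities form an open subset of a closed affine subspace. They are therefore a Baire space.

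Fix $t<T$, $\psi\in\mathcal D_t$ and an arbitrary positive density $\rho\in C^{1,\omega}$. We have
$$p_h^t(\rho,f)\le C\|\rho\|_{C^{1,\omega}}\|f\|_2.$$
Since $L^2(Q)$ is separable, the seminorms $p^t_{r_ke_1}(\rho,\cdot)$ converge pointwise along a subsequence to a seminorm $n$. Let $E$ consist of every other index of this subsequence. For small $\delta>0$,
$$\tilde\rho=\rho+\delta\,\beta_E(x_t^1)\,\psi(x_{>t})$$
is a positive probability density.

The indices of the subsequence outside $E$ give $p^t(\tilde\rho,f)\ge n(f)$. Those in $E$ give $p^t(\tilde\rho,f)\ge\frac8\pi\delta J_\psi(f)-n(f)$. Averaging the two bounds yields $p^t(\tilde\rho,f)\ge\delta J_\psi(f)$. Hence, for every $\rho'$,
$$p^t(\rho',f)\ge\delta J_\psi(f)-C\|\rho'-\tilde\rho\|_{C^{1,\omega}}\|f\|_2.$$
So, for each $j\in\mathbb N$, the set
$$\big\{\rho':\ J_\psi(f)\le\|f\|_2/j\ \text{ whenever }p^t(\rho',f)=0\big\}$$
contains a neighbourhood of $\tilde\rho$. Since $\rho$ was arbitrary and $\delta$ can be arbitrarily small, it contains a dense open set. The intersection of these sets over $t$, $\psi$ and $j$ is comeagre and consists of rough densities.

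For $C^0$ and $C^1$ we use condition 4 of Theorem 2. For fixed $W$, the function
$$X\mapsto\inf\Big\{\Big\|W-\sum_{i=1}^ka_i(g_iX-X)\Big\|:k\in\mathbb N,\ a_i\ge0,\ g_i\in\Gamma\Big\}$$
is upper semicontinuous. It suffices to test countably many $W$. So the Brenier property defines a $G_\delta$ set of $\xi$-free processes.

The map $\rho\mapsto\Phi(U)$ is continuous for the uniform norm. Indeed, the maps $\Psi$ converge uniformly, and so do their inverses by compactness of $Q$. The densities with the Brenier property thus form a $G_\delta$ set in $C^0$ and in $C^1$. This set is dense by (9). ∎

## 6. Proof of Theorem 4

Let $X$ be natural and $\xi$-free, with law $\mu$.

**(a)** Work in a box where the density $\rho$ is positive and $C^{1,1}$. Put
$$H(x)=\chi(x_{<T})\,\psi(x_T)/\rho(x),$$
where $\chi$ and $\psi$ are nonzero test functions with $\int\psi=0$, and extend $H$ by zero. Then $\mathbb E_{T-1}H(X)=0$.

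Let $\varepsilon$ be a fair sign determined by $\xi_1$. By Lemma 8, ${}^o(\varepsilon\nabla H(X))\in C_X$. Its last component $\varepsilon\nabla_TH(X)$ is not $\xi$-free. Hence $R_X\ne\{0\}$, and Theorem 2 applies.

**(b), independent case.** Let $Y\in K_X$ be natural with law $\nu$. In Lemma 7, only the $t$-th block of $z(u)$ depends on $u$. So the conditional law of $(X_t,Y_t)$ given $\mathcal F_{t-1}$ is a $\mathcal W_2$-optimal coupling of $\operatorname{Law}(X_t)$ and $\nu(dy_t\mid Y_{<t})$. By Brenier's theorem, $Y_t$ is a uniquely determined function of $(Y_{<t},X_t)$. Induction on $t$ finishes this case.

**(b), dependent case.** We first construct a tangent direction, and then fold the law along it.

Let $\kappa_s(x_{\le s})$ be the conditional density of $X_s$ given $X_{<s}$. Choose $s$ such that $\nabla_t\kappa_s\not\equiv0$ for some $t<s$, and take the smallest such $t$. Since $\int\nabla_t\kappa_s\,dx_s=0$, there is an interior point $\bar x=\bar x_{<s}$ at which $\nabla_t\log\kappa_s(\bar x,\cdot)$ is nonconstant. Choose a test function $\psi$ with
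$$\int\psi=0,\qquad\int\psi\,\nabla_t\log\kappa_s(\bar x,\cdot)\ne0.$$
Let $\chi\ge0$ be a smooth bump function at $\bar x$, and put $H=\chi(x_{<s})\,\psi(x_s)/\kappa_s$. Then $\mathbb E_{s-1}H(X)=0$. Moreover ${}^o\nabla H(X)=v(X)$ for a bounded, Lipschitz, adapted map $v$ on $\mathbb R^{dT}$. For $r<s$,
$$\mathbb E_{s-1}\nabla_rH(X)=-\chi\int\psi\,\nabla_r\log\kappa_s\,dx_s.\tag{10}$$
This vanishes for $r<t$, so $v_r=0$ for $r<t$. If the support of $\chi$ is small enough, (10) also gives $v_t(\bar x)\ne0$.

Choose $\delta>0$ with $\delta\operatorname{Lip}(v)<1$ and $\delta\operatorname{Lip}(\nabla H)<1$. Choose a Lipschitz function $\sigma:\mathbb R^d\to[-\delta,\delta]$ with
$$\sigma(\bar x_t)=-\delta,\qquad\sigma\big(\bar x_t+\tfrac\delta2v_t(\bar x)\big)=\delta.$$
Let $\lambda^-(x_{\le t})$ and $\lambda^+(x_{\le t})$ be the smallest and largest solutions of
$$\lambda=\sigma\big(x_t+\lambda v_t(x)\big).$$
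They exist, lie in $[-\delta,\delta]$, and are semicontinuous. For $x$ near $\bar x$, the right side minus the left is negative at $\lambda=0$, positive at $\delta/2$, and negative at $2\delta$. So $\lambda^-<\lambda^+$ there.

With a fair sign $\varepsilon$ determined by $\xi_t$, put
$$a=\lambda^\varepsilon(X_{\le t}),\qquad Y=X+a\,v(X).$$
Then $Y$ is not a function of $X$.

By (10), $a\,v(X)={}^o(a\nabla H(X))$. Lemma 8 therefore gives (1) with $2c<1$, and (2) shows that $(X,Y)$ is optimal. It is the only optimal coupling. Indeed, let $(X',Y')$ be another, and choose $g_n$ with $g_nY'\to Y$. Then (2) forces $g_nX'\to X$, so $(X',Y')\sim(X,Y)$.

It remains to check that $[Y]$ is an absolutely continuous law. By construction $a=\sigma(Y_t)$, so $X$ solves
$$x+\sigma(Y_t)\,v(x)=Y.$$
The contraction principle gives $X=\Theta(Y)$ for an adapted Lipschitz map $\Theta$ of $\mathbb R^{dT}$. Such a map sends null sets to null sets, and $X$ has a density. Hence $\nu=\operatorname{Law}(Y)$ is absolutely continuous.

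For $r<t$, we have $Y_{\le r}=X_{\le r}$, and this determines $\operatorname{Law}(Y\mid\mathcal F_r)$. For $r\ge t$, the path $Y_{\le r}$ determines $(X_{\le r},a)$, which again determines $\operatorname{Law}(Y\mid\mathcal F_r)$. Thus $Y$ is natural. The unique optimal bicausal coupling from $\mu$ to $\nu$ is therefore the law of $(X,Y)$, which is not induced by a map. ∎
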